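\documentclass[reqno,twoside]{amsart}

\usepackage{amsmath}
\usepackage{amssymb}

\newcommand{\R}{{\mathbb R}}
\newcommand{\N}{{\mathbb N}}
\newcommand{\LL}{{\mathcal L}}
\newcommand{\HH}{{\mathcal H}}
\newcommand{\II}{{\mathcal I}}
\newcommand{\MM}{{\mathcal M}}
\newcommand{\dist}{\mathrm{dist}}
\newcommand{\im}{\mathrm{Im}\,}
\newcommand{\Ker}{\mathrm{Ker}\,}
\newcommand{\Int}{\mathrm{int}\,}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\dd}{\, \mathrm{d}}
\newcommand{\dx}{\, \mathrm{d}x}
\newcommand{\dt}{\, \mathrm{d}t}
\newcommand{\dw}{\, \mathrm{d}\omega}
\newcommand{\dxdt}{\, \mathrm{d}x\, \mathrm{d}t}

\let\O\Omega
\let\e\varepsilon
\let\wto\rightharpoonup

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
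\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Constrained Friedrichs' systems in bounded domains]{Well-posedness of constrained Friedrichs' systems in bounded domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the initial/boundary value problem for a symmetric hyperbolic system whose unknown is constrained to a closed convex set $K$. When $K$ is compact, we prove that it is well posed in $L^2$ in every bounded Lipschitz domain, with no assumption on the rank of the boundary matrix, for every measurable, possibly nonlinear, boundary condition which is maximal dissipative relative to $K$. Conversely, every local $L^2$-contractive solution operator comes from exactly one such condition. Well-posedness is also proved for two classes of unbounded constraints, which cover the usual models of perfect plasticity. We then show that the relaxation approximation converges, and we identify the limit boundary condition through a boundary layer equation. Finally, an example shows that the dissipative formulation used so far in plasticity does not determine the solution of a general system.
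\end{abstract}

\maketitle

\section{Introduction}

\noindent A constrained Friedrichs' system is an evolution problem of the form
\begin{equation}\label{system}
\begin{cases}
\displaystyle \partial_t U+\sum_{i=1}^n A_i\partial_{x_i}U+P=F & \text{in }\O\times(0,T),\\
U\in K,\qquad P\cdot(U-\kappa)\ge 0\ \text{ for all }\kappa\in K,\\
U(0)=U_0,
\end{cases}
\end{equation}
where $A_1,\ldots,A_n$ are symmetric $m\times m$ matrices and $K\subset\R^m$ is a closed convex set containing the origin in its interior. The multiplier $P$ is the reaction of the constraint, and it is in general only a measure. The model case is dynamical perfect plasticity, where $U$ collects the velocity and the stress, and $P$ is the plastic strain rate. For $\O=\R^n$, Despr\'es, Lagouti\`ere and Seguin \cite{DLS} proved that \eqref{system} is well posed when it is understood through the entropies $|U-\kappa|^2$, $\kappa\in K$. Babadjian, Mifsud and Seguin \cite{BMS} obtained this solution by penalizing the constraint.

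In a bounded domain, the flux of energy through the boundary is $Q(U):=A_\nu U\cdot U$, where $\nu$ is the outer normal and $A_\nu=\sum_i\nu_iA_i$. Without constraint, one asks $U$ to belong to a maximal subspace on which $Q\ge0$. The resulting theory \cite{F58,LP,Rauch} requires a smooth boundary on which $A_\nu$ has constant rank. It can break down at corners or where the rank changes \cite{Osher,PS}. Mifsud, Despr\'es and Seguin \cite{MDS} gave a formulation without traces of the linear condition $(A_\nu-M)U=0$. It involves a boundary term $M\kappa^+\cdot\kappa^+$, where $\kappa^+$ is the component of $\kappa$ in $\Ker(A_\nu+M)\cap\im A_\nu$.

When both a boundary and a constraint are present, the boundary condition may be incompatible with $K$, and it has to be relaxed. Babadjian and Mifsud \cite{BM} raised the problem for general systems. They combined the formulations of \cite{DLS} and \cite{MDS}, and treated anti-plane plasticity: they found the relaxed condition, and proved that dissipative solutions which are Lipschitz in time are the variational ones. Babadjian and Crismale \cite{BC} extended the analysis to vectorial plasticity, with general elasticity sets and Lipschitz domains (see also \cite{BL}). These works use the displacement, its trace in $BV$ or $BD$, and the stress/strain duality, none of which is available for \eqref{system}. To our knowledge, neither the admissible boundary conditions nor the well-posedness were known for general systems.

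\medskip

The purpose of this paper is to give such a theory. The guiding idea is that maximality has to be understood \emph{relative to the constraint}. At each point of $\partial\O\times(0,T)$, a boundary condition is a subset $G$ of the closure of $K+\Ker A_\nu$ which is maximal for the property
$$Q(z-z')\ge0\quad\text{ for all }z,z'\in G.$$
It enters the formulation through the function
$$R_G(\kappa):=\sup_{z\in G}\big(-Q(z-\kappa)\big).$$
Namely, $U\in L^2(\O\times(0,T);K)$ is a solution if, for all $\kappa\in K$ and all Lipschitz $\varphi\ge0$,
\begin{multline}\label{entropy}
\int_0^T\!\!\int_\O\Big(|U-\kappa|^2\partial_t\varphi+\sum_{i=1}^nA_i(U-\kappa)\cdot(U-\kappa)\partial_{x_i}\varphi+2F\cdot(U-\kappa)\varphi\Big)\dxdt\\
+\int_\O|U_0-\kappa|^2\varphi(0)\dx+\int_0^T\!\!\int_{\partial\O}R_G(\kappa)\varphi\dd\HH^{n-1}\dt\ge0.
\end{multline}
For $K=\R^m$ and $G=\Ker(A_\nu-M)$, this is the formulation of \cite{MDS}.

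Our main result, Theorem \ref{main}, states that \eqref{entropy} has a unique solution. This solution is continuous in time, satisfies a Kato inequality up to the boundary, and has a trace in $G$. If $K$ is compact, this holds \emph{for every system, every bounded Lipschitz domain and every measurable $G$}, so that the obstructions of the linear theory disappear. In that case the description is also complete: every solution operator which satisfies the Kato inequality up to the boundary comes from a unique $G$ (Theorem \ref{classification}).

Unbounded constraints contain the linear theory, and we need assumptions to treat them. Theorem \ref{main} covers two classes in $\mathcal C^{1,1}$ domains. The first one consists of cylinders with compact section, under constant rank conditions, and contains the Von Mises and Tresca models. The second one allows any closed convex $K$, provided the boundary problem looks the same at all points, as happens in one space dimension or for isotropic systems. We do not treat an arbitrary unbounded $K$ in an arbitrary domain; in particular the results of \cite{BC} in Lipschitz domains are not contained in ours. We also require $R_G$ to grow at most quadratically, which excludes some conservative conditions when $K$ is unbounded.

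It remains to say which $G$ corresponds to a given linear condition. We prove in Theorem \ref{relaxation} that, if $P$ is replaced by $(U-\mathrm{Proj}_KU)/\e$ and the linear condition is kept, the solutions converge strongly as $\e\to0$. The limit condition is generated by the end states of an explicit boundary layer equation. In plasticity all layers are constant, which explains why the term $M\kappa^+\cdot\kappa^+$ can be kept in that case. For a general system it cannot: Proposition \ref{counter} gives infinitely many smooth solutions of that formulation with the same data.

\medskip

Several ideas come from elsewhere. Relaxed boundary conditions go back to \cite{BLN,Otto} for scalar conservation laws and to \cite{DLF} for systems. Our maximal sets are $L^2$ counterparts, for systems, of the effective boundary graphs of Andreianov and Sbihi \cite{AS} and of the germs of \cite{AKR}. Maximal monotone boundary conditions without constraint are studied in \cite{Tr}, and reduced boundary conditions for relaxation systems with smooth source terms in \cite{Yong,ZY}. The function $Q+R_G$ is a Fitzpatrick function \cite{Fitz}. The existence proof combines an averaging argument of Debrunner--Flor type \cite{DF} with a rigidity statement in the spirit of \cite{BE,Gh} and of DiPerna's theorem \cite{DP}. The traces of Section \ref{sec:class} are related to those of \cite{CF,ACM}, and Section \ref{sec:relax} uses perturbed test functions \cite{Evans}.

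The paper is organized as follows. After some preliminaries, Section \ref{sec:problem} describes the problem and the assumptions. Section \ref{sec:approx} contains the main technical step, an approximation by Lipschitz functions which preserves the constraint and does not increase the dissipation, in the bulk and on the boundary. Well-posedness is proved in Section \ref{sec:wp}, the converse statement in Section \ref{sec:class}, and the relaxation limit in Section \ref{sec:relax}.

\section{Mathematical preliminaries}

\subsection{General notation}

Throughout the paper, $\O\subset\R^n$ is a bounded open set with Lipschitz boundary, and
$$\O_T:=\O\times(0,T),\qquad\Sigma:=\partial\O\times(0,T),\qquad X:=\overline\O\times[0,T).$$
The set $\Sigma$ is endowed with the measure $\omega:=\HH^{n-1}\otimes\mathrm dt$. The dependence of $A_\nu$, $Q$ and other boundary quantities on the point of $\Sigma$ is usually not written. The norm of $L^2(\O)$ is $\|\cdot\|_2$. For a vector valued $V$ and a scalar $\varphi$ we set
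$$\LL V:=\partial_tV+\sum_iA_i\partial_{x_i}V,\qquad\LL\varphi:=(\partial_t\varphi)\Id+\sum_i(\partial_{x_i}\varphi)A_i.$$
Elements of $\mathcal C^1_c(X)$ vanish near $t=T$, but not necessarily on $\Sigma$ or at $t=0$.

\subsection{Convex sets and functions}

We fix $r>0$ with $\overline B(0,r)\subset K$, and denote by $H(p):=\sup_{\kappa\in K}p\cdot\kappa\ge r|p|$ the support function of $K$. At a boundary point, we define
$$K_\nu:=\overline{K+\Ker A_\nu}.$$
The set $A_\nu K_\nu$ is closed, and $H(p)=\sup_{z\in K_\nu}p\cdot z$ for $p\in\im A_\nu$. Moreover,
\begin{equation}\label{interior}
\lambda K_\nu\subset\Int K_\nu=\Int K+\Ker A_\nu\quad\text{ for }0\le\lambda<1.
\end{equation}
We often use that a convex function $\Phi$ satisfies
\begin{equation}\label{radial}
\Phi(\lambda\kappa)\le\lambda\Phi(\kappa)+(1-\lambda)\Phi(0).
\end{equation}
If $\Phi$ is also finite and lower semicontinuous on $K$, it is continuous in $\Int K$, and $\Phi(\lambda\kappa)\to\Phi(\kappa)$ as $\lambda\uparrow1$. It is thus determined by its values on a countable dense subset of $\Int K$. This ensures the measurability of the compositions used below, and allows one to choose null sets independently of $\kappa$.

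\subsection{Mollifiers and frames}

Let $\rho_\delta$ be a standard radial mollifier. If $\mu$ is a Radon measure, $\rho_\delta*\mu$ converges a.e. to the density of the absolutely continuous part of $\mu$. Friedrichs' lemma \cite{F44} states that $B\partial_j(\rho_\delta*w)-\rho_\delta*(B\partial_jw)\to0$ in $L^2_{\rm loc}$ if $B$ is Lipschitz and $w\in L^2_{\rm loc}$.

We also need a version with parameters of Witt's theorem on quadratic forms.

\begin{lemma}\label{frame}
Let $A(x)$ be a Lipschitz family of symmetric matrices, and let $\Pi$ be the orthogonal projection onto a subspace $Y\subset\R^m$. Assume that $A$, $A\Pi$ and $\Pi A\Pi$ have constant rank near $x_0$. Then near $x_0$ there is a Lipschitz family of invertible matrices $S(x)$ such that $S(x)Y=Y$ and $S(x)^TA(x)S(x)=A(x_0)$.
\end{lemma}

\begin{proof}
The spaces $Z:=\Ker A$, $Z\cap Y$ and $Y_0:=\{u\in Y:Au\perp Y\}$ are kernels of Lipschitz matrices of constant rank. We can thus choose Lipschitz bases $(a_i)$ of $Z\cap Y$, $(a_i,b_i)$ of $Z$, $(a_i,u_i)$ of $Y_0$ and $(a_i,u_i,c_i)$ of $Y$. The form $A$ is non-degenerate on the span of the $c_i$. Diagonalizing it at $x_0$ and applying the Gram--Schmidt process nearby, we may assume that $Ac_i\cdot c_j=\pm\delta_{ij}$.

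The vectors $Au_j$, $Ac_j$ are linearly independent, so there are Lipschitz vectors $f_i$ with $Af_i\cdot u_j=\delta_{ij}$ and $Af_i\cdot c_j=0$. Replacing $f_i$ by $f_i-\frac12\sum_j(Af_i\cdot f_j)u_j$, we also have $Af_i\cdot f_j=0$. The form is non-degenerate on the span of $(c_i,u_i,f_i)$, whose $A$-orthogonal is therefore a complement containing $Z$. We complete $(a_i,b_i)$ into a basis of this complement by vectors $d_i$, normalized like the $c_i$. The whole basis has a constant Gram matrix for $A$, and we let $S(x)$ map the basis at $x_0$ to the basis at $x$.
\end{proof}

\section{Description of the problem}\label{sec:problem}

\subsection{Boundary conditions}

Fix a point of $\Sigma$ where $\nu$ exists. For a nonempty set $G\subset K_\nu$ and $\kappa\in\R^m$, let
\begin{equation}\label{Phi}
R_G(\kappa):=\sup_{z\in G}\big(-Q(z-\kappa)\big),\qquad
\Phi_G(\kappa):=Q(\kappa)+R_G(\kappa)=\sup_{z\in G}\big(2A_\nu\kappa\cdot z-Q(z)\big).
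\end{equation}
The function $\Phi_G$ is convex, lower semicontinuous, and invariant under translations by $\Ker A_\nu$. We call $G$ \emph{dissipative} if $Q(z-z')\ge0$ for all $z,z'\in G$, that is, if $R_G=0$ on $G$. It is \emph{maximal dissipative} if no larger subset of $K_\nu$ is dissipative.

\begin{lemma}\label{maximal}
\begin{enumerate}
\item If $G$ is maximal dissipative, then $R_G\ge0$ on $K_\nu$ and $G=\{z\in K_\nu:R_G(z)=0\}$.
\item Let $G_0$ be dissipative, with $0\le R_{G_0}<\infty$ on $\Int K$. Then $G_0$ is contained in exactly one maximal dissipative set $G$, and $R_G=R_{G_0}$ on $K_\nu$. We say that $G_0$ \emph{generates} $G$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $z\in K_\nu$ and $R_G(z)\le0$, then $G\cup\{z\}$ is dissipative, which proves (1). In case (2), \eqref{interior} and \eqref{radial} give $\Phi_{G_0}\ge Q$ on $K_\nu$. Set $G:=\{z\in K_\nu:R_{G_0}(z)=0\}$, which contains every dissipative set containing $G_0$. For $z\in G$, $\kappa\in K_\nu$ and $0<\tau<1$,
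$$Q\big(z+\tau(\kappa-z)\big)\le(1-\tau)Q(z)+\tau\Phi_{G_0}(\kappa).$$
Subtracting $Q(z)$, dividing by $\tau$ and letting $\tau\to0$, we get $-Q(z-\kappa)\le R_{G_0}(\kappa)$. Hence $R_G=R_{G_0}$ on $K_\nu$, and $G$ is dissipative.
\end{proof}

\begin{definition}\label{def:cost}
A \emph{boundary cost} is a function $R:\Sigma\times K\to[0,+\infty)$ which is measurable on $\Sigma$ for each $\kappa$, such that $\Phi:=Q+R$ is convex and lower semicontinuous in $\kappa$, and
\begin{equation}\label{growth}
R(x,t,\kappa)\le b(x,t)+C|\kappa|^2\quad\text{ for some }b\in L^1(\Sigma)\text{ and }C>0.
\end{equation}
An \emph{admissible boundary condition} is a family $G(x,t)$ of maximal dissipative subsets of $K_{\nu(x)}$, defined a.e. on $\Sigma$, such that $R_G$ is a boundary cost.
\end{definition}

If $K$ is compact, $R_G$ is bounded on $K$, so the only requirement on the family of maximal sets is the measurability of $R_G(\cdot,\kappa)$. Boundary data are included, since $G$ may depend on $(x,t)$ and need not contain $0$.

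\subsection{Dissipative formulation}

Formally, \eqref{system} implies
$$\partial_t|U-\kappa|^2+\sum_i\partial_{x_i}\big(A_i(U-\kappa)\cdot(U-\kappa)\big)\le2F\cdot(U-\kappa),$$
while $U\in G$ implies $Q(U-\kappa)\ge-R_G(\kappa)$ on $\Sigma$. Given $U_0\in L^2(\O;K)$ and $F\in L^2(\O_T;\R^m)$, we are led to define
\begin{multline*}
\II_R(U;\kappa,\varphi):=\int_{\O_T}\big((\LL\varphi)(U-\kappa)\cdot(U-\kappa)+2\varphi F\cdot(U-\kappa)\big)\dxdt\\
+\int_\O\varphi(0)|U_0-\kappa|^2\dx+\int_\Sigma\varphi R(\kappa)\dw.
\end{multline*}

\begin{definition}\label{def:sol}
A function $U\in L^2(\O_T;K)$ is a \emph{dissipative solution with boundary cost $R$} if $\II_R(U;\kappa,\varphi)\ge0$ for all $\kappa\in K$ and all $\varphi\in W^{1,\infty}(\O_T)$ with $\varphi\ge0$.
\end{definition}

It is enough to take $\varphi\in\mathcal C^1_c(X)$. Indeed, Lipschitz functions vanishing near $t=T$ are reached by mollification, and a non-increasing cut-off in time only adds a non-positive term. For the same reason, the restriction of a solution to a shorter time interval is a solution.

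\subsection{Assumptions and examples}

We work under any one of the following assumptions.

\begin{itemize}
\item[(H1)] The set $K$ is compact.
\item[(H2)] The domain is of class $\mathcal C^{1,1}$, and $K=Y+K_0$, where $Y$ is a linear subspace and $K_0\subset Y^\perp$ is compact. If $\Pi$ is the orthogonal projection onto $Y$, the ranks of $A_\nu$, $A_\nu\Pi$ and $\Pi A_\nu\Pi$ are locally constant on $\partial\O$.
\item[(H3)] The domain is of class $\mathcal C^{1,1}$, and near each point of $\partial\O$ there is a Lipschitz family of invertible matrices $S(x)$ such that $S^TA_\nu S$, $S^{-1}K$ and $S^{-1}G$ do not depend on $(x,t)$.
\end{itemize}

Under (H2) or (H3), near each boundary point there is a Lipschitz family $S$ such that $A^0:=S^TA_\nu S$ is constant and, for each $\lambda\in(0,1)$,
\begin{equation}\label{shrink}
\lambda S(x)S(\tilde x)^{-1}K\subset K\quad\text{ whenever }|x-\tilde x|\text{ is small enough}.
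\end{equation}
This is obvious under (H3). Under (H2) we take $S$ from Lemma \ref{frame}. The set on the left of \eqref{shrink} is then contained in $Y+\lambda K_0+\overline B(0,C|x-\tilde x|)$, hence in $K$ as soon as $C|x-\tilde x|\le(1-\lambda)r$.

\begin{remark}\label{examples}
For $K=\R^m$, (H2) is the usual assumption of constant multiplicity. In plasticity, $U=(v,\sigma)$ up to a linear change of unknown, and $Q=-2\sigma\nu\cdot v$. The three ranks in (H2) are $2,1,0$ for the anti-plane model of \cite{BM}, and $2n,n+1,2$ for the Von Mises and Tresca models, where $Y$ consists of the velocity and the pressure.

Assumption (H3) holds for every $K$ if $n=1$ and $G$ is independent of time. It also holds in $\mathcal C^{1,1}$ domains for isotropic problems. By this we mean that there is an orthogonal representation $\varrho$ of $SO(n)$ such that $A_{O\xi}=\varrho(O)A_\xi\varrho(O)^T$, $\varrho(O)K=K$, and $G(x,t)=\varrho(O)G_*$ whenever $O$ maps a fixed unit vector to $\nu(x)$. This allows for pressure dependent yield criteria such as those of Drucker--Prager or Mohr--Coulomb.
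\end{remark}

\section{Approximation by Lipschitz functions}\label{sec:approx}

\subsection{Reaction and dissipation measures}

For $U\in L^2(\O_T;\R^m)$, we define
\begin{align*}
\langle\ell_U,\psi\rangle&:=\int_{\O_T}(U\cdot\LL\psi+F\cdot\psi)\dxdt+\int_\O U_0\cdot\psi(0)\dx,\\
\langle D_U,\varphi\rangle&:=\int_{\O_T}\big((\LL\varphi)U\cdot U+2\varphi F\cdot U\big)\dxdt+\int_\O\varphi(0)|U_0|^2\dx.
\end{align*}
If $U$ is a smooth solution of \eqref{system}, then $\ell_U=P+(A_\nu U)\omega$ and $D_U=2P\cdot U+Q(U)\omega$ in $X$. For Lipschitz $\varphi$ and $V$, expanding the squares and applying Green's formula to the terms which are quadratic in $V$ gives
\begin{multline}\label{identity}
\int_{\O_T}\big((\LL\varphi)(U-V)\cdot(U-V)+2\varphi(F-\LL V)\cdot(U-V)\big)\dxdt+\int_\O\varphi(0)|U_0-V(0)|^2\dx\\
=\langle D_U,\varphi\rangle-2\langle\ell_U,\varphi V\rangle+\int_\Sigma\varphi Q(V)\dw+\int_\O\varphi(T)|V(T)|^2\dx.
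\end{multline}
In particular,
\begin{equation}\label{Ikappa}
\II_R(U;\kappa,\varphi)=\langle D_U,\varphi\rangle-2\langle\ell_U,\varphi\kappa\rangle+\int_\Sigma\varphi\Phi(\kappa)\dw+|\kappa|^2\int_\O\varphi(T)\dx.
\end{equation}
The only term which is not weakly continuous in $U$ is $D_U$. We therefore treat it as a separate unknown.

\begin{definition}
An \emph{$R$-pair} $(U,D)$ consists of $U\in L^2(\O_T;K)$ and a linear form $D$ on $\mathcal C^1_c(X)$ such that, for all $\kappa\in K$ and all $\varphi\in\mathcal C^1_c(X)$ with $\varphi\ge0$,
\begin{equation}\label{pair}
\langle D,\varphi\rangle-2\langle\ell_U,\varphi\kappa\rangle+\int_\Sigma\varphi\Phi(\kappa)\dw\ge0.
\end{equation}
\end{definition}

Thus $U$ is a dissipative solution with boundary cost $R$ if and only if $(U,D_U)$ is an $R$-pair. Taking for $\kappa$ the origin and $\pm r$ times the coordinate vectors, we see that for any pair, $D$ and $\ell_U$ are Radon measures on $X$. By mollification, their expressions remain valid for Lipschitz test functions. We denote by $P$ and $\mu$ the restrictions of $\ell_U$ and $D$ to $\O_T$, and we write the Lebesgue decompositions of their restrictions to $\Sigma$ as
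$$\ell_U|_\Sigma=\gamma\,\omega+\gamma^s,\qquad D|_\Sigma=e\,\omega+D^s.$$
Then $\LL U+P=F$ in $\O_T$. Using densities with respect to a common dominating measure, \eqref{pair} becomes a pointwise inequality, valid outside a null set which does not depend on $\kappa$. Consequently, \eqref{pair} is equivalent to the following two conditions, for all $\kappa\in K$:
\begin{gather}
2\kappa\cdot\ell_U\le D\ \text{ on }X\setminus\Sigma,\qquad2\kappa\cdot\gamma^s\le D^s,\label{bulk}\\
e\ge2\gamma\cdot\kappa-\Phi(\kappa)\quad\text{ a.e. on }\Sigma.\label{bdry}
\end{gather}
For the same reason, \emph{in \eqref{pair}, \eqref{bulk} and \eqref{bdry} the constant $\kappa$ can be replaced by any Lipschitz map with values in $K$}. Note that $D\ge0$ on $X\setminus\Sigma$ and $D^s\ge0$.

\begin{definition}
Let $(U,D)$ be an $R$-pair and $I\subset(0,T)$ a compact interval. An \emph{approximating sequence on $I$} consists of Lipschitz maps $V_k:\overline\O\times I\to K$ and of $F_k,P_k\in L^2(\O\times I;\R^m)$ such that $\LL V_k+P_k=F_k$ and
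$$V_k\to U\ \text{ and }\ F_k\to F\ \text{ in }L^2(\O\times I),\qquad A_\nu V_k\to\gamma\ \text{ a.e. on }\partial\O\times I.$$
\end{definition}

The main result of this section is the following.

\begin{proposition}\label{approx}
Let $G$ be an admissible boundary condition, assume {\rm(H1)}, {\rm(H2)} or {\rm(H3)}, and let $(U,D)$ be an $R$-pair for some boundary cost $R$.
\begin{enumerate}
\item There is a unique measurable $\overline U$ on $\Sigma$, with values in $K_\nu\cap\im A_\nu$, such that $\gamma=A_\nu\overline U$. We call it the \emph{trace} of $U$.
\item Assume that
\begin{equation}\label{key}
e\ge\Phi_G(\overline U)\quad\text{ a.e. on }\Sigma.
\end{equation}
Then for every compact interval $I\subset(0,T)$ and every $\varphi\in\mathcal C_c(\overline\O\times\Int I)$ with $\varphi\ge0$, there is an approximating sequence on $I$ such that
\begin{equation}\label{limsup}
\limsup_{k\to\infty}\Big(\int_{\O_T}2\varphi H(P_k)\dxdt+\int_\Sigma\varphi\Phi_G(V_k)\dw\Big)\le\int_X\varphi\dd D.
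\end{equation}
\item If $R=R_G$, then \eqref{key} holds.
\end{enumerate}
\end{proposition}

Item (3) follows from (1). Indeed, since $\gamma\in\im A_\nu$, both sides of \eqref{bdry} are invariant under $\Ker A_\nu$, so by \eqref{interior} we may take $\kappa=\lambda z$ with $z\in G$ and $\lambda<1$. Using \eqref{radial} and $\Phi_G(z)=Q(z)$, and letting $\lambda\to1$, we get $e\ge2\gamma\cdot z-Q(z)$ for all $z\in G$, which is \eqref{key}. The next two subsections prove (1) and (2).

\subsection{Compact constraints}

Here we mollify towards the interior. The traces then converge only weakly, but convex combinations make the convergence strong without leaving $K$.

\begin{lemma}\label{compact}
Let $K$ be compact and $(U,D)$ be an $R$-pair. Then $\gamma\in A_\nu K$ a.e. Moreover, on every compact interval $I\subset(0,T)$ there is an approximating sequence such that, for all $\varphi\in\mathcal C_c(\overline\O\times\Int I)$ with $\varphi\ge0$,
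\begin{equation}\label{tight}
\limsup_{k\to\infty}\int_{\O_T}2\varphi H(P_k)\dxdt\le\int_{\O_T}\varphi\dd\mu.
\end{equation}
\end{lemma}

\begin{proof}
Since $\O$ is Lipschitz, there are a smooth finite partition of unity $(\zeta_i)$ on $\overline\O$ and probability densities $\rho^i\in\mathcal C^\infty_c(\R^n\times\R)$ with the following property: $x+\delta z\in\O$ for $x\in\overline\O$ near the support of $\zeta_i$, for $(z,\tau)$ in the support of $\rho^i$, and for $\delta$ small. Let $\MM^i_\delta$ be the convolution operator $\MM^i_\delta w(x,t):=\int\rho^i(z,\tau)w(x+\delta z,t+\delta\tau)\dd z\dd\tau$, and set
$$V_\delta:=\sum_i\zeta_i\MM^i_\delta U,\qquad P_\delta:=\sum_i\zeta_i\MM^i_\delta P,\qquad F_\delta:=\sum_i\big(\zeta_i\MM^i_\delta F+(\LL\zeta_i)\MM^i_\delta U\big).$$
Then $V_\delta$ is smooth and $K$-valued on $\overline\O\times I$, and $\LL V_\delta+P_\delta=F_\delta$. Since $\sum_i\LL\zeta_i=0$, we have $V_\delta\to U$ and $F_\delta\to F$ in $L^2$. By \eqref{bulk}, $2H(P_\delta)\le\sum_i\zeta_i\MM^i_\delta\mu$.

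The measures $P$ and $\mu$ are carried by the open set $\O_T$. Fubini's theorem and dominated convergence therefore give \eqref{tight} for $P_\delta$, as well as $\int_{\O_T}\psi\cdot P_\delta\to\int\psi\cdot\mathrm dP$ for all $\psi\in\mathcal C^1_c(\overline\O\times\Int I;\R^m)$. By Green's formula,
$$\int_\Sigma A_\nu V_\delta\cdot\psi\dw=\int_{\O_T}\big(V_\delta\cdot\LL\psi+(F_\delta-P_\delta)\cdot\psi\big)\dxdt\ \longrightarrow\ \int_\Sigma\psi\cdot\mathrm d\ell_U.$$
As $A_\nu V_\delta$ is bounded, $\gamma^s=0$ and $A_\nu V_\delta\wto\gamma$ weakly in $L^2(\partial\O\times I)$. By Mazur's lemma, there are convex combinations $(V_k,F_k,P_k)$ of the triples $(V_\delta,F_\delta,P_\delta)$, $\delta<1/k$, such that $A_\nu V_k\to\gamma$ strongly and a.e. The other properties are preserved because $K$ and $H$ are convex.
\end{proof}

This proves Proposition \ref{approx}\,(1) under (H1). Since $G\subset K+\Ker A_\nu$, \eqref{Phi} shows that $|\Phi_G(\xi)-\Phi_G(\xi')|\le C|A_\nu(\xi-\xi')|$. Hence $\Phi_G(V_k)\to\Phi_G(\overline U)$ in $L^1(\partial\O\times I)$, and \eqref{limsup} follows from \eqref{tight}, \eqref{key} and $D^s\ge0$.

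\subsection{Unbounded constraints}

We now prove Proposition \ref{approx}\,(1)--(2) under (H2) or (H3), by tangential mollification in the frame $S$.

\medskip

\noindent{\bf Step 1: Localization.} Take a smooth finite partition of unity $(\zeta_i)$ on $\overline\O$ such that each $\zeta_i$ is supported either in $\O$, or in a boundary chart where $S$ is defined. It is enough to construct an approximating sequence $(V^i_k,F^i_k,P^i_k)$ near the support of each $\zeta_i$, satisfying \eqref{limsup} for $\psi:=\zeta_i\varphi$. Indeed, by convexity of $K$, $H$ and $\Phi_G$, we can then take
$$V_k=\sum_i\zeta_iV^i_k,\qquad P_k=\sum_i\zeta_iP^i_k,\qquad F_k=\sum_i\big(\zeta_iF^i_k+(\LL\zeta_i)V^i_k\big).$$
Away from the boundary, ordinary mollification works as in Lemma \ref{compact}.

In a boundary chart we may assume, after a rotation, that $\O=\{x_n>g(x')\}$. We use the coordinates $y=(x',t)$ and $s=x_n-g(x')$, and regard $\nu$, $S$ and $J:=(1+|\nabla g|^2)^{1/2}$ as Lipschitz functions of $x'$. Then $\mathrm dx\dt=\mathrm dy\dd s$ and $\mathrm d\omega=J\dd y$, and the coefficient of $\partial_s$ in $\LL$ is $-JA_\nu$. Thus
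$$\widehat\LL W:=J^{-1}S^T\LL(SW)=\sum_{j=1}^nB_j\partial_{y_j}W-A^0\partial_sW+B_0W,$$
where the $B_j$ only depend on $x'$, $B_0$ is bounded and $B_1,\ldots,B_n$ are Lipschitz. Extend $\widehat U:=S^{-1}U$ and $F$ by zero for $s<0$. By definition of $\ell_U$, we have across $\{s=0\}$
\begin{equation}\label{flat}
\widehat\LL\widehat U=J^{-1}S^T(F-P)-\Gamma\otimes\delta_{s=0},\qquad\Gamma:=S^T\gamma\dd y+J^{-1}S^T\gamma^s.
\end{equation}

\noindent{\bf Step 2: Mollification.} Let $\rho_\delta$ act on the variable $y$, and let $\chi\in\mathcal C^\infty_c(1,2)$ be a probability density. For $s\ge0$, $\eta>0$ and $\lambda\in(0,1)$, define
$$\MM w(y,s):=\int\chi(\tau)(\rho_\delta*w)(y,s+\eta\tau)\dd\tau,$$
$$V:=\lambda^2S\MM\widehat U,\qquad P_V:=\lambda^2JS^{-T}\MM(J^{-1}S^TP),\qquad F_V:=\LL V+P_V.$$
We let $\eta\to0$, then $\delta\to0$, then $\lambda\to1$; the sequence is obtained by a diagonal argument. The map $V$ is Lipschitz up to $s=0$. By \eqref{shrink}, both $V/\lambda$ and $V$ take values in $K$ for $\delta$ small. Clearly $V\to U$ in $L^2$. The operator $\widehat\LL$ commutes with translations in $s$, and $A^0$ is constant, so \eqref{flat} and Friedrichs' lemma give $F_V\to F$ in $L^2$.

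Fix $y$ and $\kappa\in K$. By \eqref{shrink}, the map $\tilde y\mapsto\lambda^2S(\tilde y)S(y)^{-1}\kappa$ is $K$-valued on the support of $\rho_\delta(y-\cdot)$. Using it in \eqref{bulk} and taking the supremum over $\kappa$, we find $2H(P_V)\le J\MM(J^{-1}\mu)$. Therefore
\begin{equation}\label{bulklimit}
\limsup_{\delta\to0}\ \limsup_{\eta\to0}\int_{\O_T}2\psi H(P_V)\dxdt\le\int_{\O_T}\psi\dd\mu.
\end{equation}

\noindent{\bf Step 3: The trace.} Convolving \eqref{flat} with $\rho_\delta$ shows that $s\mapsto A^0(\rho_\delta*\widehat U)(y,s)$ has bounded variation, and jumps from $0$ to $\rho_\delta*\Gamma(y)$ at $s=0$. Its variation on $(0,2\eta)$ tends to $0$ with $\eta$, uniformly in $y$. Since $A_\nu S=S^{-T}A^0$, we deduce that on $\{s=0\}$
$$A_\nu V\to\lambda^2\gamma_\delta\quad\text{ uniformly as }\eta\to0,\qquad\text{where }\gamma_\delta:=S^{-T}(\rho_\delta*\Gamma).$$
In particular $\lambda\gamma_\delta\in A_\nu K_\nu$ for $\delta$ small. As $\gamma_\delta\to\gamma$ a.e., we get $\gamma\in A_\nu K_\nu$, which proves (1), and $A_\nu V\to\gamma$ in measure in the iterated limit. Since $A_\nu$ has constant rank, $\overline U$ is locally integrable.

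Set $a_\delta:=S\big(\rho_\delta*(S^{-1}\overline U)\big)$, so that $a_\delta\to\overline U$ a.e. We have $A_\nu a_\delta=S^{-T}\rho_\delta*(S^T\gamma)$, and we can write
$$\gamma_\delta=A_\nu(a_\delta+c_\delta),\qquad\text{with }A_\nu c_\delta=S^{-T}\rho_\delta*(J^{-1}S^T\gamma^s).$$
The matrix $S(y)S(\tilde y)^{-1}$ maps $\Ker A_{\nu(\tilde y)}$ onto $\Ker A_{\nu(y)}$. Thus \eqref{shrink}, applied with a factor between $\lambda$ and $1$, shows that $\lambda a_\delta\in\Int K_\nu$ for $\delta$ small.

\medskip

\noindent{\bf Step 4: The boundary term.} Modulo $\Ker A_\nu$, we have $V=\lambda^2(a_\delta+c_\delta)+(1-\lambda)\xi_\eta$ on $\{s=0\}$, where $\xi_\eta\to0$ uniformly as $\eta\to0$. Let $b$ be as in \eqref{growth} for both $R$ and $R_G$. By convexity and \eqref{Phi}, for $\eta$ small,
\begin{equation}\label{split}
\Phi_G(V)\le\lambda\Phi_G(\lambda a_\delta)+2H(\lambda A_\nu c_\delta)+(1-\lambda)(b+C).
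\end{equation}
The argument of Step 2, applied to the second inequality in \eqref{bulk}, gives $2H(\lambda A_\nu c_\delta)\le\rho_\delta*(J^{-1}D^s)$. Hence
\begin{equation}\label{singlimit}
\limsup_{\delta\to0}\int_\Sigma2\psi H(\lambda A_\nu c_\delta)\dw\le\int_\Sigma\psi\dd D^s.
\end{equation}
Since $\Phi_G$ is continuous in $\Int K_\nu$, we have $\Phi_G(\lambda a_\delta)\to\Phi_G(\lambda\overline U)$ a.e. We claim that $\Phi_G(\lambda a_\delta)$ is bounded above by functions which converge in $L^1$ as $\delta\to0$.

Under (H3), the convex function $\xi\mapsto\Phi_G(S\xi)$ does not depend on $y$. Jensen's inequality, \eqref{radial} and \eqref{key} give $\Phi_G(\lambda a_\delta)\le\lambda\rho_\delta*e+(1-\lambda)b$, which proves the claim.

Under (H2), write $\kappa\in K$ as $\kappa=w+u_0+u_1$, where $w\in K_0$, $u_0\in Y\cap\Ker(\Pi A_\nu\Pi)$ and $u_1\in\im(\Pi A_\nu\Pi)$. By the constant rank assumption, $|u_1|\le C|\Pi A_\nu u_1|\le C(1+|\Pi A_\nu\kappa|)$. Moreover $A_\nu u_0\in Y^\perp$, and $H\le C|\cdot|$ on $Y^\perp$. Therefore
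$$\Phi_G(\kappa)\le\Phi_G(w+u_1)+2H(A_\nu u_0)\le b+C\big(1+|A_\nu\kappa|+|\Pi A_\nu\kappa|^2\big),$$
and this bound extends to $K+\Ker A_\nu$. Since $S^T$ preserves $Y^\perp$, we obtain
$$\Phi_G(\lambda a_\delta)\le b+C\big(1+\rho_\delta*(|\gamma|+|\Pi\gamma|^2)\big).$$
Finally, choosing for $\kappa$ a small multiple of $\Pi\gamma$ in \eqref{bdry} yields $|\Pi\gamma|^2\le C(e+b)$, which is locally integrable. The claim follows.

By Fatou's lemma, \eqref{radial} and \eqref{key},
$$\limsup_{\delta\to0}\int_\Sigma\psi\Phi_G(\lambda a_\delta)\dw\le\int_\Sigma\psi\Phi_G(\lambda\overline U)\dw\le\int_\Sigma\psi\big(\lambda e+(1-\lambda)b\big)\dw.$$
Combining this with \eqref{bulklimit}, \eqref{split} and \eqref{singlimit}, and letting $\lambda\to1$, gives \eqref{limsup} for $\psi$. The proof of Proposition \ref{approx} is complete. \qed

\section{Well-posedness}\label{sec:wp}

\begin{theorem}\label{main}
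Let $G$ be an admissible boundary condition, and assume {\rm(H1)}, {\rm(H2)} or {\rm(H3)}. For every $U_0\in L^2(\O;K)$ and $F\in L^2(\O_T;\R^m)$, there exists a unique dissipative solution $U$ with boundary cost $R_G$. It has the following properties:
\begin{enumerate}
\item The initial condition: $U\in\mathcal C([0,T];L^2(\O;K))$ and $U(0)=U_0$;
\item The boundary condition: $\overline U\in G$ a.e. on $\Sigma$;
\item The strong formulation: on every compact interval $I\subset(0,T)$ there is an approximating sequence such that
\begin{equation}\label{strong}
\int_{\O\times I}2\big(H(P_k)-P_k\cdot V_k\big)\dxdt+\int_{\partial\O\times I}R_G(V_k)\dw\to0;
\end{equation}
\item The Kato inequality: if $\tilde U$ is the solution with data $(\tilde U_0,\tilde F)$, then for all $\varphi\in W^{1,\infty}(\O_T)$ with $\varphi\ge0$,
\begin{equation}\label{kato}
\int_{\O_T}\big((\LL\varphi)(U-\tilde U)\cdot(U-\tilde U)+2\varphi(F-\tilde F)\cdot(U-\tilde U)\big)\dxdt+\int_\O\varphi(0)|U_0-\tilde U_0|^2\dx\ge0.
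\end{equation}
\end{enumerate}
In particular, for all $t\in[0,T]$,
\begin{equation}\label{contraction}
\|U(t)-\tilde U(t)\|_2\le\|U_0-\tilde U_0\|_2+\int_0^t\|F(\tau)-\tilde F(\tau)\|_2\dd\tau.
\end{equation}
\end{theorem}

Both integrands in \eqref{strong} are non-negative. The first one vanishes exactly when $P_k$ is normal to $K$ at $V_k$, and the second one when $V_k\in G$. Item (3) is thus a nonlinear form of the identity of weak and strong solutions.

We first show that a pair which satisfies a global energy inequality is a solution. We then construct such a pair, and finally prove the Kato inequality. The assumptions of Theorem \ref{main} are in force in the whole section.

\subsection{Rigidity of the energy inequality}

\begin{proposition}\label{rigidity}
Let $(U,D)$ be an $R$-pair, for some boundary cost $R$, which satisfies \eqref{key}. Assume that
\begin{equation}\label{energy}
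\langle D,\theta\rangle\le\langle D_U,\theta\rangle\quad\text{ for every non-increasing }\theta=\theta(t)\in\mathcal C^1_c([0,T)).
\end{equation}
Then $D=D_U$, and $U$ is a dissipative solution with boundary cost $R_G$. It satisfies items {\rm(2)} and {\rm(3)} of Theorem \ref{main}, and $U(t)\to U_0$ in $L^2(\O)$ as $t\to0$ outside a null set.
\end{proposition}

\begin{proof}
{\bf Step 1: The initial condition.} Let $V:\overline\O\to K$ be Lipschitz and independent of time. Using \eqref{pair} with $\varphi=\theta$ and $V$ in place of $\kappa$, then \eqref{energy} and \eqref{identity}, we find $h\in L^1(0,T)$, depending on $V$ but not on $\theta$, such that
$$-\int_0^T\theta'\|U-V\|_2^2\dt\le\theta(0)\|U_0-V\|_2^2+\int_0^T\theta h\dt.$$
Hence $\|U(t)-V\|_2^2\le\|U_0-V\|_2^2+\int_0^th$ for a.e. $t$. Such maps $V$ are dense in $L^2(\O;K)$, and the initial condition follows.

\medskip

\noindent{\bf Step 2: A chain rule inequality.} Let $\varphi\in\mathcal C^1_c(\overline\O\times(0,T))$ with $\varphi\ge0$, and let $(V_k,F_k,P_k)$ be given by Proposition \ref{approx}. By Green's formula,
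$$\int_{\O_T}2\varphi P_k\cdot V_k\dxdt+\int_\Sigma\varphi Q(V_k)\dw=\int_{\O_T}\big((\LL\varphi)V_k\cdot V_k+2\varphi F_k\cdot V_k\big)\dxdt\to\langle D_U,\varphi\rangle.$$
Subtracting this from \eqref{limsup}, we get
\begin{equation}\label{chain}
0\le\limsup_{k\to\infty}\Big(\int_{\O_T}2\varphi\big(H(P_k)-P_k\cdot V_k\big)\dxdt+\int_\Sigma\varphi R_G(V_k)\dw\Big)\le\langle D-D_U,\varphi\rangle.
\end{equation}
The first inequality uses the maximality of $G$, through $R_G\ge0$. Thus $D-D_U$ is a non-negative measure on $\overline\O\times(0,T)$.

\medskip

\noindent{\bf Step 3: Conclusion.} Let $\chi_h(t)$ be a smooth non-decreasing function which vanishes near $0$ and equals $1$ for $t\ge h$. By Step 1, $\langle D_U,\chi_h\varphi\rangle\to\langle D_U,\varphi\rangle$ as $h\to0$, for all $\varphi\in\mathcal C^1_c(X)$. For $\theta$ as in \eqref{energy}, it follows that
$$0\le\int_{\overline\O\times(0,T)}\theta\dd(D-D_U)=\langle D-D_U,\theta\rangle-\theta(0)D(\overline\O\times\{0\})\le-\theta(0)D(\overline\O\times\{0\})\le0.$$
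So $D=D_U$ for $t>0$, and $D$ has no mass at $t=0$. Testing with $\chi_h\varphi$ gives $D=D_U$ on $\mathcal C^1_c(X)$.

Now \eqref{chain}, with $\varphi=1$ on $\overline\O\times I$, yields \eqref{strong}. Along a subsequence, $R_G(V_k)\to0$ a.e., while $V_k\to\overline U$ a.e. modulo $\Ker A_\nu$. By lower semicontinuity $R_G(\overline U)\le0$, so $\overline U\in G$ by Lemma \ref{maximal}. Finally, \eqref{key} and \eqref{Phi} give
$$e\ge Q(\overline U)\ge2\gamma\cdot\kappa-\Phi_G(\kappa)\quad\text{ for all }\kappa\in K.$$
Since \eqref{bulk} does not involve the cost, $(U,D_U)$ is an $R_G$-pair.
\end{proof}

By Proposition \ref{approx}\,(3), this applies to every dissipative solution with cost $R_G$, with $D=D_U$.

\subsection{Existence}

It suffices to construct an $R_G$-pair satisfying \eqref{energy}. Let $(\kappa_j,\varphi_j)_{j\ge1}$ be dense in the product of $\Int K$ with the non-negative cone of $\mathcal C^1(\overline\O\times[0,T])$, and such that $\kappa_1=0$ and $\varphi_1=T+1-t$. On the set $\mathcal V$ of all Lipschitz maps from $\overline\O\times[0,T]$ to $K$, consider the functions
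$$f_j(V):=\II_{R_G}(V;\kappa_j,\varphi_j).$$
Note that $f_1(V)\le C-\frac12\|V\|^2_{L^2(\O_T)}$.

\medskip

\noindent{\bf Step 1.} We claim that $\sup_{\mathcal V}\sum_{j\le k}\alpha_jf_j\ge0$ for all $\alpha_1,\ldots,\alpha_k\ge0$. Since $f_1$ is bounded above, we may assume that $\alpha_1>0$. Set
$$\varphi:=\sum_j\alpha_j\varphi_j>0,\qquad V:=\frac1\varphi\sum_j\alpha_j\varphi_j\kappa_j\in\mathcal V.$$
By \eqref{Ikappa}, the convexity of $\Phi_G$ and of $|\cdot|^2$, and \eqref{identity} with $U=V$,
\begin{align*}
\sum_j\alpha_jf_j(V)&\ge\langle D_V,\varphi\rangle-2\langle\ell_V,\varphi V\rangle+\int_\Sigma\varphi\Phi_G(V)\dw+\int_\O\varphi(T)|V(T)|^2\dx\\
&=\int_\O\varphi(0)|U_0-V(0)|^2\dx+\int_\Sigma\varphi R_G(V)\dw\ge0.
\end{align*}

\noindent{\bf Step 2.} The convex hull of $\{(f_1(V),\ldots,f_k(V)):V\in\mathcal V\}$ meets the orthant $(-1/k,+\infty)^k$. Otherwise, a separating hyperplane would contradict Step 1. There is thus a finitely supported probability measure $\pi_k$ on $\mathcal V$ such that $\int f_j\dd\pi_k>-1/k$ for all $j\le k$. Define
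$$U_k:=\int V\dd\pi_k(V),\qquad D_k:=\int D_V\dd\pi_k(V).$$
The inequality for $j=1$ bounds $\int\|V\|^2_{L^2(\O_T)}\dd\pi_k$. Up to a subsequence, $U_k\wto U\in L^2(\O_T;K)$, and $D_k\wto D$ weakly* in the dual of $\mathcal C^1(\overline\O\times[0,T])$.

The map $V\mapsto\ell_V$ is affine and weakly continuous. Hence the right hand side of \eqref{Ikappa}, with $D$ in place of $D_U$, is non-negative for every $(\kappa_j,\varphi_j)$. By density and \eqref{radial}, $(U,D)$ is an $R_G$-pair. If $\theta'\le0$, the map $V\mapsto\langle D_V,\theta\rangle$ is concave and weakly upper semicontinuous. So $\langle D_k,\theta\rangle\le\langle D_{U_k},\theta\rangle$, and \eqref{energy} follows in the limit. By Propositions \ref{approx}\,(3) and \ref{rigidity}, $U$ is a dissipative solution.

\subsection{Uniqueness and continuity in time}

Let $U$ and $\tilde U$ be two solutions, with data $(U_0,F)$ and $(\tilde U_0,\tilde F)$. Let $(V_k,F_k,P_k)$ be an approximating sequence for $\tilde U$ on $I$ which satisfies \eqref{strong}, and denote by $\e_k$ the left hand side of \eqref{strong}. Let $\varphi\ge0$ be Lipschitz and supported in $\overline\O\times\Int I$. We use \eqref{pair} for $U$ with $V_k$ in place of $\kappa$, and rewrite it by means of \eqref{identity}. Since $\LL V_k=F_k-P_k$ and $P_k\cdot U\le H(P_k)$, we obtain
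\begin{equation}\label{prekato}
\int_{\O_T}\big((\LL\varphi)(U-V_k)\cdot(U-V_k)+2\varphi(F-F_k)\cdot(U-V_k)\big)\dxdt\ge-\|\varphi\|_\infty\e_k.
\end{equation}
Letting $k\to\infty$ gives \eqref{kato} for such $\varphi$. A general $\varphi$ is reached by cutting off near $t=0$, where both solutions attain their initial data strongly, and near $t=T$, where the additional term has the right sign. Test functions depending only on $t$ then give \eqref{contraction} for a.e. $t$, whence uniqueness.

Next, take $\tilde U=U$ and $\varphi=\varphi(t)$ in \eqref{prekato}. For a.e. $t_1<t_2$ in $I$ we get $\|(U-V_k)(t_2)\|_2^2\le\|(U-V_k)(t_1)\|_2^2+o(1)$, uniformly in $t_1$ and $t_2$. Averaging in $t_1$ shows that $V_k\to U$ in $L^\infty(I';L^2)$ for every compact $I'\subset\Int I$. Together with Proposition \ref{rigidity}, this gives $U\in\mathcal C([0,T);L^2)$ and $U(0)=U_0$. To include $t=T$, we extend $F$ by zero and $G$ by reflection to $(0,2T)$; by uniqueness, $U$ is the restriction of the solution on $(0,2T)$. The proof of Theorem \ref{main} is complete. \qed

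\section{Characterization of the boundary conditions}\label{sec:class}

In this section $K$ is compact. We call \emph{interior solution} a function $U\in L^2(\O_T;K)$ such that $\II_0(U;\kappa,\varphi)\ge0$ for all $\kappa\in K$ and all Lipschitz $\varphi\ge0$ which vanish on $\Sigma$. This is the notion of \cite{DLS}, with no boundary condition at all. We set $\zeta_h:=(1-\dist(\cdot,\partial\O)/h)_+$.

The next result shows that interior solutions have traces, and that the boundary flux of the quadratic entropies can be computed from these traces.

\begin{proposition}\label{traces}
Every interior solution has a trace $\overline U$, in the sense of Proposition \ref{approx}\,{\rm(1)}. If $U_1$ and $U_2$ are interior solutions, possibly with different data, then for all $\varphi\in W^{1,\infty}(\O_T)$,
\begin{equation}\label{flux}
\lim_{h\to0}\int_{\O_T}\LL(\varphi\zeta_h)(U_1-U_2)\cdot(U_1-U_2)\dxdt=\int_\Sigma\varphi\,Q(\overline U_1-\overline U_2)\dw.
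\end{equation}
\end{proposition}

\begin{proof}
Split $\varphi\ge0$ as $\varphi(1-\zeta_h)+\varphi\zeta_h$. Since $U$ is bounded and $\O$ is Lipschitz, letting $h\to0$ gives $\II_0(U;\kappa,\varphi)\ge-C\int_\Sigma\varphi\dw$. Hence $(U,D_U)$ is an $R$-pair for the cost $R=C'-Q$ with $C'$ large, and Lemma \ref{compact} applies.

The space integrals in \eqref{flux} are bounded uniformly in $t$ and $h$, so we may assume that $\varphi$ is supported in $\overline\O\times\Int I$ for a compact interval $I\subset(0,T)$. Let $W_k$ be the difference of the approximating sequences of $U_1$ and $U_2$ given by Lemma \ref{compact}. Then
$$\int_{\O_T}\LL(\varphi\zeta_h)W_k\cdot W_k\dxdt=\int_\Sigma\varphi Q(W_k)\dw-2\int_{\O_T}\varphi\zeta_h\LL W_k\cdot W_k\dxdt.$$
The functions $W_k$ are uniformly bounded, and $Q(W_k)\to Q(\overline U_1-\overline U_2)$ a.e. By \eqref{tight} and $H\ge r|\cdot|$, the upper limit as $k\to\infty$ of the modulus of the last integral is at most $C\int|\varphi|\zeta_h\dd\mu'$. Here $\mu'$ is the sum of the two interior dissipation measures and of the moduli of the two source terms. Since $\mu'$ is carried by $\O_T$, this bound tends to $0$ with $h$.
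\end{proof}

\begin{theorem}\label{classification}
Let $K$ be compact and $\O$ be a bounded Lipschitz domain.
\begin{enumerate}
\item Let $G$ be an admissible boundary condition. Then $U$ is the dissipative solution with cost $R_G$ if and only if it is an interior solution and $\overline U\in G$ a.e. on $\Sigma$.
\item Let $\mathcal S$ be a map which assigns an interior solution to each $(U_0,F)\in L^2(\O;K)\times L^2(\O_T;\R^m)$, in such a way that any two of these solutions satisfy \eqref{kato}. Then there is an admissible boundary condition $G$, unique up to null sets of $\Sigma$, such that $\mathcal S$ is the solution operator of Theorem \ref{main}.
\end{enumerate}
\end{theorem}

\begin{proof}
A constant $\kappa\in K$ is an interior solution, with trace $\kappa$ modulo $\Ker A_\nu$. So if $U$ is an interior solution and $\varphi\ge0$, testing with $\varphi(1-\zeta_h)$ and using \eqref{flux} gives
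\begin{equation}\label{withtrace}
\II_0(U;\kappa,\varphi)\ge\int_\Sigma\varphi\,Q(\overline U-\kappa)\dw.
\end{equation}
If $\overline U\in G$, then $Q(\overline U-\kappa)\ge-R_G(\kappa)$, and $U$ is a dissipative solution. The converse is part of Theorem \ref{main}. This proves (1).

We turn to (2). The map $\mathcal S$ satisfies \eqref{contraction} for a.e. $t$. Testing \eqref{kato} with $\varphi\zeta_h$ and using \eqref{flux}, we see that any two of its values satisfy $Q(\overline U_1-\overline U_2)\ge0$ a.e. For $\kappa\in K$ and $k\in\N$, Picard's iteration provides $U_{\kappa,k}$ such that
$$U_{\kappa,k}=\mathcal S\big(\kappa,\,k(\kappa-U_{\kappa,k})\big).$$
Consider the countable family made of the values of $\mathcal S$ on a countable dense set of data, and of the $U_{\kappa,k}$ for $k\in\N$ and $\kappa$ in a countable dense subset of $K$. Let $G_0(x,t)$ be the set of the values of their traces at $(x,t)$. It is dissipative for a.e. $(x,t)$, and $R_{G_0}$ is measurable and bounded on $\Sigma\times K$.

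For $\kappa$ in the dense subset and $\varphi\ge0$, \eqref{withtrace} gives
$$-\int_\Sigma\varphi R_{G_0}(\kappa)\dw\le\int_{\O_T}\big((\LL\varphi)(U_{\kappa,k}-\kappa)\cdot(U_{\kappa,k}-\kappa)-2k\varphi|U_{\kappa,k}-\kappa|^2\big)\dxdt.$$
The choice $\varphi=1$ shows that $U_{\kappa,k}\to\kappa$ in $L^2(\O_T)$ as $k\to\infty$. For general $\varphi$ we then get $\int_\Sigma\varphi R_{G_0}(\kappa)\dw\ge0$. Hence $R_{G_0}\ge0$ on $K$, a.e. on $\Sigma$. By Lemma \ref{maximal}, $G_0$ generates an admissible boundary condition $G$. By (1), $\mathcal S$ coincides with the solution operator associated with $G$ on a dense set of data, hence everywhere by \eqref{contraction}. Any other admissible condition with the same solution operator contains $G_0$ a.e., and is therefore equal to $G$.
\end{proof}

\section{Relaxation of linear boundary conditions}\label{sec:relax}

Let $U_b\in L^2(\Sigma;\R^m)$, and let $M$ be a bounded measurable family of matrices on $\Sigma$ satisfying the conditions of \cite{MDS,BM}:
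$$M=M^T\ge0,\qquad\Ker A_\nu\subset\Ker M,\qquad\R^m=\Ker(A_\nu-M)+\Ker(A_\nu+M).$$
We consider the boundary condition $U\in N:=U_b+\Ker(A_\nu-M)$. Set $E_1:=\Ker(A_\nu-M)\cap\im A_\nu$ and $E_2:=\Ker(A_\nu+M)\cap\im A_\nu$. These spaces span $\im A_\nu$. They are orthogonal for $Q$, which is positive definite on $E_1$ and negative definite on $E_2$. It follows that
$$R_N(\kappa):=\sup_{z\in N}\big(-Q(z-\kappa)\big)=\frac12(M-A_\nu)(\kappa-U_b)\cdot(\kappa-U_b)\ge0,$$
which is $M\kappa^+\cdot\kappa^+$ when $U_b=0$. Thus $R_N$ is a boundary cost, $\Phi_N:=Q+R_N$ is invariant under $\Ker A_\nu$, and $N$ is maximal dissipative in $\R^m$.

Let $\beta(\xi):=\xi-\mathrm{Proj}_K\xi$. The relaxation approximation of \eqref{system} is
\begin{equation}\label{penal}
\LL U_\e+\frac1\e\beta(U_\e)=F\ \text{ in }\O_T,\qquad U_\e\in N\ \text{ on }\Sigma,\qquad U_\e(0)=U_0.
\end{equation}
By a solution of \eqref{penal} we mean a dissipative solution for the constraint set $\R^m$, the source term $F-\beta(U_\e)/\e$ and the cost $R_N$. If $\O$ is of class $\mathcal C^{1,1}$ and $A_\nu$ has locally constant rank, in particular under (H2) or (H3), it exists and is unique by Theorem \ref{main} and Picard's iteration.

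\subsection{Boundary layers}

Let $\beta_\nu(\xi):=\xi-\mathrm{Proj}_{K_\nu}\xi$, which belongs to $\im A_\nu$. A \emph{layer} is a solution $W:[0,+\infty)\to\im A_\nu$ of
\begin{equation}\label{layer}
A_\nu W'=\beta_\nu(W)
\end{equation}
such that $W(0)\in N$ and $W$ has a limit at infinity. We denote by $G_0$ the set of these limits. Since $\beta_\nu$ must vanish at the limit, $G_0\subset K_\nu$.

\begin{lemma}\label{layers}
The sets $G_0$ generate an admissible boundary condition $G_N$, and $R_{G_N}\le R_N$ on $K$.
\end{lemma}

\begin{proof}
Equation \eqref{layer} is an ordinary differential equation in $\im A_\nu$ with a Lipschitz right hand side. Since $\beta_\nu$ is monotone, $Q(W-\tilde W)$ is non-decreasing for any two solutions, and so is $Q(W-\kappa)$ for $\kappa\in K$. Hence $G_0$ is dissipative and $R_{G_0}\le R_N$ on $K$.

Let us show that $R_{G_0}(\kappa)\ge0$ for $\kappa\in\Int K$. Denote by $\Psi_L$ the flow of \eqref{layer} at time $L$, and by $\Pi_+$ the orthogonal projection onto the positive spectral subspace $E_+$ of $A_\nu$. The affine space $N':=N\cap\im A_\nu$ has direction $E_1$, so $\dim N'=\dim E_+$. For $w,\tilde w\in N'$,
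$$C|\Pi_+(\Psi_Lw-\Psi_L\tilde w)|^2\ge Q(\Psi_Lw-\Psi_L\tilde w)\ge Q(w-\tilde w)\ge c|w-\tilde w|^2.$$
The continuous map $\Pi_+\Psi_L:N'\to E_+$ is thus injective with closed range, and it is onto by invariance of domain. So there is a solution $W_L$ with $W_L(0)\in N'$ and $\Pi_+(W_L(L)-\kappa)=0$. By monotonicity, $Q(W_L-\kappa)\le0$ on $[0,L]$. As $Q(\cdot-\kappa)$ is coercive on $N'$, the points $W_L(0)$ are bounded. Letting $L\to\infty$ along a subsequence, we obtain a solution $W$ with $W(0)\in N$ and $Q(W-\kappa)\le0$ on $[0,+\infty)$. If $\overline B(\kappa,r')\subset K$, then
$$\frac{\mathrm d}{\mathrm d\tau}Q(W-\kappa)=2\beta_\nu(W)\cdot(W-\kappa)\ge2r'|\beta_\nu(W)|.$$
Hence $W'$ is integrable, and $W$ converges to some $z\in G_0$ with $Q(z-\kappa)\le0$.

Lemma \ref{maximal}\,(2) now applies. Finally, take Borel representatives of $\nu$, $M$ and $U_b$. The set $\{R_{G_0}(\kappa)>c\}$ is the projection on $\Sigma$ of the Borel set of all $(x,t,w)$ such that $w$ is the initial value of a layer whose limit $z$ satisfies $-Q(z-\kappa)>c$. It is analytic, hence measurable.
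\end{proof}

\subsection{Convergence}

\begin{theorem}\label{relaxation}
Assume that {\rm(H1)}, {\rm(H2)} or {\rm(H3)} holds for $G=G_N$. Let $U_0\in L^2(\O;K)$ and $F\in L^2(\O_T;\R^m)$, and let $U_\e$ be solutions of \eqref{penal}. Then, as $\e\to0$, $U_\e$ converges strongly in $L^2(\O_T;\R^m)$ to the dissipative solution of \eqref{system} with boundary cost $R_{G_N}$.
\end{theorem}

\begin{proof}
We keep the source term $F$ in the definitions of $D_{U_\e}$ and $\ell_{U_\e}$. For every Lipschitz map $V$ with values in $\R^m$ and every $\varphi\in\mathcal C^1_c(X)$ with $\varphi\ge0$, inequality \eqref{pair} for the problem \eqref{penal} reads
\begin{equation}\label{paireps}
\langle D_{U_\e},\varphi\rangle-2\langle\ell_{U_\e},\varphi V\rangle+\int_\Sigma\varphi\Phi_N(V)\dw-\frac2\e\int_{\O_T}\varphi\beta(U_\e)\cdot(U_\e-V)\dxdt\ge0.
\end{equation}

\noindent{\bf Step 1: Weak convergences.} Take $V=0$ and $\varphi=\varphi(t)$. Since $\beta(\xi)\cdot\xi\ge|\beta(\xi)|^2$, the family $U_\e$ is bounded in $L^\infty(0,T;L^2)$, and $\beta(U_\e)\to0$ in $L^2(\O_T)$. Up to a subsequence, $U_\e\wto U\in L^2(\O_T;K)$ and $D_{U_\e}\wto D$. For $V=\kappa\in K$ we have $\beta(U_\e)\cdot(U_\e-\kappa)\ge0$, so $(U,D)$ is an $R_N$-pair. It satisfies \eqref{energy} by weak lower semicontinuity of the norm. The main point is to prove \eqref{key} for $G_N$. By Lemma \ref{maximal}\,(2), this amounts to showing that, a.e. on $\Sigma$,
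\begin{equation}\label{goal}
e\ge2\gamma\cdot z-Q(z)\quad\text{ for all }z\in G_0.
\end{equation}

\noindent{\bf Step 2: Perturbed test functions.} We work in a boundary chart $\{x_n>g(x')\}$, with $s$ and $J$ as in Section \ref{sec:approx}. Let $(x_0,t_0)$ be a point of approximate continuity of $e$, $\gamma$, $\nabla g$, $M$ and $U_b$, at which $\gamma\in\im A_\nu$. Almost every point has these properties. Under (H1) we set $S=\Id$. Otherwise, we multiply the frame on the right by a constant matrix so that $S(x_0)=\Id$. Let $J_0:=J(x_0)$ and
$$\Lambda(\xi):=\frac12\dist(\xi,K)^2,\qquad\Lambda^*(p):=H(p)+\frac12|p|^2.$$
These convex functions are conjugate and $\nabla\Lambda=\beta$. Hence, for all $\xi,V,p\in\R^m$,
\begin{equation}\label{fenchel}
p\cdot\xi-\beta(\xi)\cdot(\xi-V)\le p\cdot\xi-\Lambda(\xi)+\Lambda(V)\le\Lambda^*(p)+\Lambda(V).
\end{equation}

Let $Z:[0,L]\to\R^m$ be a Lipschitz map such that $Z(L)\in\Int K$ and $H(A_{\nu(x_0)}Z')$ is bounded, and extend it by $Z(L)$. Define
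$$V_\e:=SZ\Big(\frac s{\e J_0}\Big),\qquad V_\infty:=SZ(L),\qquad p(x',\tau):=\frac J{J_0}A_\nu SZ'(\tau).$$
Near $x_0$, we have $V_\infty\in K$ and $\Lambda^*(p)$ is bounded. The latter is clear under (H1). Otherwise $A_\nu S=S^{-T}A_{\nu(x_0)}$, and \eqref{shrink} gives $H(S^{-T}\xi)\le(1+o(1))H(\xi)$ as $x\to x_0$, uniformly in $\xi$.

Let $\varphi\ge0$ be supported near $(x_0,t_0)$. The function $V_\e-V_\infty$ is supported in a layer of width $O(\e)$, and the coefficient of $\partial_s$ in $\LL$ is $-JA_\nu$. Therefore
$$\langle\ell_{U_\e},\varphi(V_\e-V_\infty)\rangle=-\frac1\e\int_{\O_T}\varphi\,p\Big(x',\frac s{\e J_0}\Big)\cdot U_\e\dxdt+O(\sqrt\e).$$
We insert this in \eqref{paireps} with $V=V_\e$, and use \eqref{fenchel} with $\xi=U_\e$. This eliminates $U_\e$ from the terms of order $1/\e$, which then vanish outside the layer. Letting $\e\to0$, we obtain
$$\int_X\varphi\dd D-2\int_X\varphi V_\infty\cdot\mathrm d\ell_U+\int_\Sigma\varphi\Theta\dw\ge0,$$
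where
$$\Theta:=\Phi_N(SZ(0))+\frac{2J_0}J\int_0^L\big(\Lambda(SZ)+\Lambda^*(p)\big)\dd\tau.$$
Hence $e-2\gamma\cdot V_\infty+\Theta\ge0$ a.e. on $\Sigma$ near $(x_0,t_0)$. We pass to the limit along points converging to $(x_0,t_0)$ at which this inequality holds, and along which $e$, $\gamma$, $\nabla g$, $M$ and $U_b$ converge. Using the above estimate on $H$, we find that at $(x_0,t_0)$,
\begin{equation}\label{profile}
e-2\gamma\cdot Z(L)+\Phi_N(Z(0))+2\int_0^L\big(\Lambda(Z)+\Lambda^*(A_\nu Z')\big)\dd\tau\ge0.
\end{equation}

\noindent{\bf Step 3: Choice of the profile.} Let $W$ be a layer at $(x_0,t_0)$ with limit $z$, and let $\lambda\in(0,1)$. Set $\Lambda_\nu:=\frac12\dist(\cdot,K_\nu)^2$, which is the infimum of $\Lambda(\cdot+\xi)$ over $\xi\in\Ker A_\nu$. By \eqref{interior}, $\lambda W(L)\in\Int K+\Ker A_\nu$ for $L$ large. Using a partition of unity on $[0,L]$ and the convexity of $\Lambda$, we find a Lipschitz map $\xi:[0,L]\to\Ker A_\nu$ such that $Z:=\lambda W+\xi$ satisfies
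$$Z(L)\in\Int K,\qquad\int_0^L\Lambda(Z)\dd\tau\le\int_0^L\Lambda_\nu(\lambda W)\dd\tau+1-\lambda.$$
We have $A_\nu Z'=\lambda\beta_\nu(W)$, and $H(\beta_\nu(W))=\beta_\nu(W)\cdot W-|\beta_\nu(W)|^2$ is bounded. Since $\Lambda_\nu$ and $\Lambda^*$ are convex, non-negative, and vanish at $0$,
$$\Lambda_\nu(\lambda W)+\Lambda^*(A_\nu Z')\le\Lambda_\nu(W)+\Lambda^*(\beta_\nu(W))=\beta_\nu(W)\cdot W=\frac12\frac{\mathrm d}{\mathrm d\tau}Q(W).$$
Thus \eqref{profile} gives
$$e-2\lambda\gamma\cdot W(L)+\Phi_N(\lambda W(0))+Q(W(L))-Q(W(0))+2(1-\lambda)\ge0.$$
We let $L\to\infty$ and then $\lambda\to1$. Since $W(0)\in N$, we have $\Phi_N(W(0))=Q(W(0))$, and \eqref{goal} follows.

\medskip

\noindent{\bf Step 4: Strong convergence.} By Proposition \ref{rigidity}, $U$ is the dissipative solution with cost $R_{G_N}$, and $D=D_U$. The latter means that $\int_0^T\theta'\|U_\e\|_2^2\dt\to\int_0^T\theta'\|U\|_2^2\dt$ for all $\theta\in\mathcal C^1_c([0,T))$. With the bound in $L^\infty(0,T;L^2)$, this gives the convergence of the norms in $L^2(\O_T)$, hence strong convergence. By uniqueness of the limit, the whole family converges.
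\end{proof}

\subsection{The formulation with the unrelaxed boundary term}

The formulation of \cite{BM,BC} is Definition \ref{def:sol} with the cost $R_N$. Under the assumptions of Theorem \ref{relaxation} it always has a solution, because $R_{G_N}\le R_N$. Here is a criterion for uniqueness.

\begin{corollary}\label{nolayer}
In the setting of Theorem \ref{relaxation}, assume that all layers are constant. Then there is a unique dissipative solution with cost $R_N$, and it is the one with cost $R_{G_N}$.
\end{corollary}

\begin{proof}
Let $U$ be a solution with cost $R_N$. Since $\gamma\in\im A_\nu$, and $\Phi_N$ is continuous and invariant under $\Ker A_\nu$, inequality \eqref{bdry} extends to $K_\nu$. By assumption $G_0\subset N$, so that $\Phi_N=Q$ on $G_0$. This gives \eqref{goal}, and Proposition \ref{rigidity} applies with $D=D_U$.
\end{proof}

\begin{remark}
In plasticity, $K_\nu$ is defined by a condition on $\sigma\nu$ alone, and $\beta_\nu$ has no velocity component. Then \eqref{layer} gives $(\sigma\nu)'=0$. Since a layer converges to a point of $K_\nu$, it stays in $K_\nu$ and is constant. For the anti-plane model, with $K=\R\times\overline B(0,1)$ and $N=\{\sigma\cdot\nu+v/\alpha=0\}$, the set
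$$\big\{\sigma\cdot\nu+\max(-1,\min(v/\alpha,1))=0\big\}$$
is maximal dissipative and contains $N\cap K_\nu$, so it is $G_N$. We recover the relaxed condition of \cite{BM}, in $\mathcal C^{1,1}$ domains, for dissipative solutions with no regularity in time.
\end{remark}

In the presence of non-constant layers, the cost $R_N$ may be too large to determine the solution.

\begin{proposition}\label{counter}
Let $\O=(0,1)$, $T=1/18$, $A_1=\mathrm{diag}(-1,1)$, $M=\Id$, $U_b=0$ and $F=0$. Let $K$ be the strip $\{\kappa\in\R^2:|\kappa_2-\kappa_1/2|\le1\}$, or its intersection with $\overline B(0,5)$. There is a smooth initial datum for which there are infinitely many smooth dissipative solutions with boundary cost $M\kappa^+\cdot\kappa^+$.
\end{proposition}

\begin{proof}
Take a smooth $\chi:\R\to[0,1]$ with $\chi=1$ on $(-\infty,1/4]$, $\chi=0$ on $[3/4,+\infty)$ and $|\chi'|\le3$. For any $\vartheta\in\mathcal C^\infty_c(0,T)$ with $|\vartheta|\le1/10$, define $U=(u,w)$ by
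$$u(x,t):=4\chi(x+t),\qquad w(x,t):=\frac32\chi(x-t)+\vartheta(t-x).$$
Then $\LL U=0$, and $U(0)$ does not depend on $\vartheta$. For $x\ge t$ we have $|w-u/2|\le\frac12+9t\le1$. For $x<t$ we have $u=4$ and $\frac75\le w\le\frac85$. Since also $|U|\le5$, the map $U$ takes values in $K$.

By Green's formula, it remains to check that $Q(U-\kappa)+M\kappa^+\cdot\kappa^+\ge0$ on $\Sigma$ for all $\kappa\in K$. At $x=1$ this holds because $U=0\in N$. At $x=0$ we have $Q(\xi)=\xi_1^2-\xi_2^2$ and $M\kappa^+\cdot\kappa^+=\kappa_2^2$. Using $2\kappa_2\ge\kappa_1-2$ and $0<w\le\frac85$, we get
\begin{align*}
Q(U-\kappa)+\kappa_2^2&=(4-\kappa_1)^2+2w\kappa_2-w^2\\
&\ge(4-\kappa_1)^2-w(4-\kappa_1)+2w-w^2\ge2w-\frac54w^2\ge0.\qedhere
\end{align*}
\end{proof}

\begin{remark}
For the strip, the layer at $x=0$ issued from $(u_0,0)$, $u_0>2$, moves in the direction $(1,2)$ and converges to a point of the line $w=u/2-1$. It follows that $G_N$ is the graph $w=\frac12\mathrm{sign}(u)(|u|-2)_+$. The relaxation limit therefore selects $w=1$ when $u=4$, whereas the unrelaxed formulation accepts every $w\in[1,8/5]$.
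\end{remark}

\begin{thebibliography}{99}

\bibitem{ACM} L. Ambrosio, G. Crippa, S. Maniglia: Traces and fine properties of a $BD$ class of vector fields and applications, \emph{Ann. Fac. Sci. Toulouse Math.} {\bf 14} (2005), 527--561.

\bibitem{AKR} B. Andreianov, K. H. Karlsen, N. H. Risebro: A theory of $L^1$-dissipative solvers for scalar conservation laws with discontinuous flux, \emph{Arch. Ration. Mech. Anal.} {\bf 201} (2011), 27--86.

\bibitem{AS} B. Andreianov, K. Sbihi: Well-posedness of general boundary-value problems for scalar conservation laws, \emph{Trans. Amer. Math. Soc.} {\bf 367} (2015), 3763--3806.

\bibitem{BC} J.-F. Babadjian, V. Crismale: Dissipative boundary conditions and entropic solutions in dynamical perfect plasticity, \emph{J. Math. Pures Appl.} {\bf 148} (2021), 75--127.

\bibitem{BL} J.-F. Babadjian, R. Llerena: Mixed boundary conditions as limits of dissipative boundary conditions in dynamic perfect plasticity, arXiv:2202.07400.

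\bibitem{BM} J.-F. Babadjian, C. Mifsud: Hyperbolic structure for a simplified model of dynamical perfect plasticity, \emph{Arch. Ration. Mech. Anal.} {\bf 223} (2017), 761--815.

\bibitem{BMS} J.-F. Babadjian, C. Mifsud, N. Seguin: Relaxation approximation of Friedrichs' systems under convex constraints, \emph{Netw. Heterog. Media} {\bf 11} (2016), 223--237.

\bibitem{BLN} C. Bardos, A.-Y. le Roux, J.-C. N\'ed\'elec: First order quasilinear equations with boundary conditions, \emph{Comm. Partial Differential Equations} {\bf 4} (1979), 1017--1034.

\bibitem{BE} H. Brezis, I. Ekeland: Un principe variationnel associ\'e \`a certaines \'equations paraboliques. Le cas ind\'ependant du temps, \emph{C. R. Acad. Sci. Paris} {\bf 282} (1976), 971--974.

\bibitem{CF} G.-Q. Chen, H. Frid: Divergence-measure fields and hyperbolic conservation laws, \emph{Arch. Ration. Mech. Anal.} {\bf 147} (1999), 89--118.

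\bibitem{DF} H. Debrunner, P. Flor: Ein Erweiterungssatz f\"ur monotone Mengen, \emph{Arch. Math.} {\bf 15} (1964), 445--447.

\bibitem{DLS} B. Despr\'es, F. Lagouti\`ere, N. Seguin: Weak solutions to Friedrichs systems with convex constraints, \emph{Nonlinearity} {\bf 24} (2011), 3055--3081.

\bibitem{DP} R. J. DiPerna: Measure-valued solutions to conservation laws, \emph{Arch. Ration. Mech. Anal.} {\bf 88} (1985), 223--270.

\bibitem{DLF} F. Dubois, P. LeFloch: Boundary conditions for nonlinear hyperbolic systems of conservation laws, \emph{J. Differential Equations} {\bf 71} (1988), 93--122.

\bibitem{Evans} L. C. Evans: The perturbed test function method for viscosity solutions of nonlinear PDE, \emph{Proc. Roy. Soc. Edinburgh Sect. A} {\bf 111} (1989), 359--375.

\bibitem{Fitz} S. Fitzpatrick: Representing monotone operators by convex functions, \emph{Proc. Centre Math. Anal. Austral. Nat. Univ.} {\bf 20} (1988), 59--65.

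\bibitem{F44} K. O. Friedrichs: The identity of weak and strong extensions of differential operators, \emph{Trans. Amer. Math. Soc.} {\bf 55} (1944), 132--151.

\bibitem{F58} K. O. Friedrichs: Symmetric positive linear differential equations, \emph{Comm. Pure Appl. Math.} {\bf 11} (1958), 333--418.

\bibitem{Gh} N. Ghoussoub: \emph{Self-dual partial differential systems and their variational principles}, Springer, New York, 2009.

\bibitem{LP} P. D. Lax, R. S. Phillips: Local boundary conditions for dissipative symmetric linear differential operators, \emph{Comm. Pure Appl. Math.} {\bf 13} (1960), 427--455.

\bibitem{MDS} C. Mifsud, B. Despr\'es, N. Seguin: Dissipative formulation of initial boundary value problems for Friedrichs' systems, \emph{Comm. Partial Differential Equations} {\bf 41} (2016), 51--78.

\bibitem{Osher} S. Osher: Initial-boundary value problems for hyperbolic systems in regions with corners. II, \emph{Trans. Amer. Math. Soc.} {\bf 198} (1974), 155--175.

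\bibitem{Otto} F. Otto: Initial-boundary value problem for a scalar conservation law, \emph{C. R. Acad. Sci. Paris S\'er. I Math.} {\bf 322} (1996), 729--734.

\bibitem{PS} R. S. Phillips, L. Sarason: Singular symmetric positive first order differential operators, \emph{J. Math. Mech.} {\bf 15} (1966), 235--271.

\bibitem{Rauch} J. Rauch: Symmetric positive systems with boundary characteristic of constant multiplicity, \emph{Trans. Amer. Math. Soc.} {\bf 291} (1985), 167--187.

\bibitem{Tr} S. Trostorff: A characterization of boundary conditions yielding maximal monotone operators, \emph{J. Funct. Anal.} {\bf 267} (2014), 2787--2822.

\bibitem{Yong} W.-A. Yong: Boundary conditions for hyperbolic systems with stiff source terms, \emph{Indiana Univ. Math. J.} {\bf 48} (1999), 115--137.

\bibitem{ZY} Y. Zhou, W.-A. Yong: Boundary conditions for hyperbolic relaxation systems with characteristic boundaries, arXiv:2409.01916.

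\end{thebibliography}

\end{document}
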